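\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newproof{proof}{Proof}

\def\<{\langle}
\def\>{\rangle}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\Pr{\mathrm{Pr}}
\def\Ex{\mathrm{Ex}}
\def\Acc{\mathit{Acc}}
\def\last{\mathrm{last}}
\def\wt{\mathrm{wt}}

\begin{document}

\begin{frontmatter}
\title{Markov Chains and Unambiguous Automata\\ via Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is unambiguous if no word has two accepting runs. Baier, Kiefer,
Klein, M\"uller and Worrell proved that the probability that such an automaton
accepts the trajectory of a finite Markov chain is computable in polynomial
time, and even in NC. The difficulty is to find the right scaling of an
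eigenvector, and the known proofs do so through special sets of states called
cuts. We give a short proof in which the scaling factor is the reciprocal of a
limiting second moment. The proof needs neither cuts nor the Perron--Frobenius
theorem, it covers the same acceptance conditions, and a single algorithm gives
both complexity bounds.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Unambiguous automata lie between deterministic and nondeterministic ones: they
may guess, but on each word at most one sequence of guesses leads to acceptance.
Over infinite words they can be exponentially smaller than deterministic
automata, and formulas of linear temporal logic (LTL) translate into them with a
single exponential blow-up. This makes them useful in probabilistic model
checking, where the task is to compute the probability that the trajectory of a
finite Markov chain is accepted.

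For nondeterministic automata the task is PSPACE-hard~\cite{CY95}.
Polynomial-time algorithms were found for separated automata~\cite{CSS03} and for
unambiguous automata over finite words~\cite[Lemma~1]{BLW14}. The general
unambiguous case was settled by Baier et al., first for B\"uchi
acceptance~\cite{CAV16} and then for every efficiently decidable acceptance
condition, together with an NC bound~\cite{BKKMW23}. They form the product of the
automaton and the chain, and use the spectral theory of nonnegative matrices to
identify the strongly connected components that matter. On each of these, the
acceptance probabilities form an eigenvector, which is determined only up to a
scalar. To find the scalar they introduce \emph{cuts}, which are reachable sets
of states that no continuation of the input can empty. They prove that cuts
exist, that the acceptance probabilities over a cut sum to one, and that a cut
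can be built greedily. A second construction, which averages over cuts, gives the
NC bound.

The closest alternative proof is due to Kiefer and Widdershoven~\cite{KW19}.
They replace the greedy construction by the linear-algebraic computation of a
\emph{pseudo-cut}. This gives a faster algorithm, but its correctness still rests
on the spectral analysis and on the existence and properties of cuts. Kiefer and
Ryzhikov~\cite{KR26} use related ideas to compute the rank of an unambiguous
automaton. For further developments in model checking
see~\cite{KW24,LPST25,BKS26}.

The contribution of this paper is a simpler proof of the theorem of Baier et al.
We obtain the missing scalar from a formula. Weight the runs on a random prefix
by the entries of the eigenvector. The total weight tends to a random variable
with just one nonzero value, so its first two moments determine the acceptance
probability. The first moment is known, and the second is read off the powers of
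a matrix that follows two runs at once. The formula takes a few lines to prove,
and it replaces the theory of cuts in both the sequential and the parallel
algorithm. The spectral analysis is replaced by a comparison of two measures. We
use no lemma from the works above.

Several ingredients are borrowed. The product matrix, the decomposition into
components and our running example come from~\cite{BKKMW23}, where the graph of
pairs of runs also appears, as a tool for finding cuts. The auxiliary chain in
Section~\ref{sec:positive-proof} is Doob's $h$-transform
(see~\cite[Section~17.6]{LPW09}), and Carton~\cite[Section~5]{Carton20} has
already observed that the accepting run of a strongly connected unambiguous
automaton on a random word is a Markov chain. Changes of measure and
second-moment bounds are classical ways to show that a random tree survives;
see~\cite{LPP95} and~\cite[Chapter~5]{LP16}. To our knowledge, the use of a second
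moment to compute the exact acceptance probability of an unambiguous automaton is
new.

Section~\ref{sec:prelim} fixes notation and states the textbook facts that we
need, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:main}
gives the algorithm. Its two main lemmas are proved in
Sections~\ref{sec:positive-proof} and~\ref{sec:moment-proof}.
Section~\ref{sec:NC} checks that the same algorithm runs in NC, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Finite automata}
An automaton $\cA=(Q,\Sigma,\delta,Q_0,\Acc)$ has a finite state set~$Q$, a
finite alphabet~$\Sigma$, transitions $\delta:Q\times\Sigma\to 2^Q$, initial
states $Q_0\subseteq Q$, and an acceptance condition $\Acc\subseteq 2^Q$. A
\emph{run} on $a_0a_1\cdots$ is a sequence $q_0q_1\cdots$ with $q_0\in Q_0$ and
$q_{i+1}\in\delta(q_i,a_i)$ for all~$i$. It is \emph{accepting} if the set of
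states that it visits infinitely often belongs to~$\Acc$. We write $\cL(\cA)$ for
the set of words with an accepting run, and call $\cA$ \emph{unambiguous} if no
word has two. As in~\cite{BKKMW23}, the condition $\Acc$ may be represented in
any way that lets one test $R\in\Acc$ in polynomial time. This includes B\"uchi,
Rabin and Muller conditions.

We always delete the states that are unreachable from~$Q_0$. An unambiguous
automaton then stays unambiguous if $Q_0$ is replaced by any single state~$q$,
since two accepting runs from~$q$ could be prefixed by the same finite run
to~$q$.

\paragraph*{Complexity theory}
NC consists of the functions computed by logspace-uniform circuits of polynomial
size and polylogarithmic depth. It is closed under composition, and its functions
are computable in polynomial time. All input probabilities are rational. A
rational is represented by two binary integers, which need not be coprime. Graph
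reachability, iterated sums and products of rationals, and determinants of
rational matrices are computable in NC~\cite{Berkowitz84,Cook85}.

\paragraph*{Vectors and matrices}
The graph of a nonnegative square matrix~$A$ has an edge from $i$ to~$j$ when
$A_{i,j}>0$. Paths and strongly connected components (SCCs) of~$A$ are those of
this graph; a vertex on no cycle is an SCC by itself. For a set $D$ of indices,
$A_D$ and $\vec{x}_D$ denote the restrictions of $A$ to $D\times D$ and of
$\vec{x}$ to~$D$. A \emph{fixed vector} of~$A$ is a real solution of
$A\vec{x}=\vec{x}$. A vector is \emph{positive} if all its entries are strictly
positive.

\paragraph*{Markov chains}
A Markov chain $\cM=(S,M)$ consists of a finite set~$S$ and a stochastic matrix
$M\in[0,1]^{S\times S}$. We write $\Pr_\iota$ for the law on~$S^\omega$ of its
trajectory under the initial distribution~$\iota$, and $\Pr_s$ if it starts in
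the state~$s$. A \emph{cylinder} is a set $uS^\omega$ with $u\in S^*$. All
$\omega$-regular sets are measurable. We use the following two facts.
\begin{enumerate}
\item[(F1)] If $M$ is strongly connected, then almost every trajectory visits
  every state infinitely often~\cite[Chapter~10]{BK08}.
\item[(F2)] L\'evy's zero--one law: if $K\subseteq S^\omega$ is measurable, then
  for $\Pr_s$-almost every $s_0s_1\cdots$ the conditional probabilities
  $\Pr_s(K\mid s_0\cdots s_nS^\omega)$ tend to~$1$ if $s_0s_1\cdots\in K$, and
  to~$0$ otherwise~\cite[Theorem~14.2]{Williams91}.
\end{enumerate}

\section{Overview of the Methodology}
\label{sec:overview}

Let $B$ be the product of the automaton and the chain. Every infinite path of~$B$
ends up in one SCC. So it is enough to find, for each SCC~$D$ and each $d\in D$,
the probability~$h_d$ that the trajectory can be accepted from~$d$ without
leaving~$D$. These probabilities form a fixed vector of~$B_D$. If it is nonzero,
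then it equals $h_d\vec{y}$, where $\vec{y}$ is the unique fixed vector with
$y_d=1$. The problem is to find~$h_d$.

Follow all paths from~$d$ inside~$D$ along the first $n$ steps of the trajectory,
and let $Y_n$ be the sum of the entries of~$\vec{y}$ at their last vertices. By
unambiguity, $h_dY_n$ is the conditional probability of acceptance from~$d$
inside~$D$, given these steps. It therefore tends to~$1$ with probability~$h_d$,
and to~$0$ otherwise. Hence
\[
  \lim_{n\to\infty}\Ex(Y_n^2)\ =\ h_d\cdot\frac{1}{h_d^2}\ =\ \frac{1}{h_d}\,.
\]
The left-hand side does not involve the unknown~$h_d$. Moreover, $Y_n^2$ is a sum
over pairs of paths, so its expectation is given by the $n$th power of a matrix
of polynomial size. Cramer's rule then yields the limit.

\section{A Polynomial-Time Model Checking Procedure}
\label{sec:main}

Fix a Markov chain $\cM=(S,M)$, an initial distribution~$\iota$, and an
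unambiguous automaton $\cA=(Q,S,\delta,Q_0,\Acc)$ that reads trajectories
of~$\cM$. We prove the main result of~\cite{BKKMW23}.

\begin{theorem}
\label{thm:main}
There is a polynomial-time algorithm that computes $\Pr_\iota(\cL(\cA))$ from
$\cM$, $\iota$ and~$\cA$.
\end{theorem}

\subsection{The Product}

Define a matrix $B$, indexed by $Q\times S$, by
\[
  B_{\<qs\>,\<rt\>}\ =\
  \begin{cases}
    M_{s,t} & \text{if } r\in\delta(q,s),\\
    0 & \text{otherwise.}
  \end{cases}
\]
Unless stated otherwise, paths and SCCs are those of~$B$. The \emph{label} of a
finite or infinite path $\<q_0s_0\>\<q_1s_1\>\cdots$ is $s_0s_1\cdots$. An
infinite path is \emph{accepting} if the set of automaton states that it visits
infinitely often belongs to~$\Acc$. Unambiguity gives:
\begin{enumerate}
\item[(U)] Accepting paths with the same first vertex and the same label are
  equal.
\end{enumerate}
For $v=\<qs\>$ we write $\Pr_v$ for~$\Pr_s$, and $\Ex_v$ for the corresponding
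expectation. A finite path $\pi=v_0\cdots v_n$ has length~$n$, last vertex
$\last(\pi)=v_n$, and weight $\wt(\pi)=\prod_{i<n}B_{v_i,v_{i+1}}$. If $u$ is its
label, then $\wt(\pi)=\Pr_{v_0}(uS^\omega)$.

Let $L_v$ be the set of labels of the accepting paths from~$v$. Let
$K_v\subseteq L_v$ be the set of labels of those that never leave the SCC of~$v$.
Both sets are $\omega$-regular. Define vectors $\vec{z}$ and~$\vec{h}$ by
\[
  z_v=\Pr_v(L_v)\qquad\text{and}\qquad h_v=\Pr_v(K_v)\,.
\]
Almost every trajectory uses only edges of~$M$, and no word is accepted from two
initial states. Therefore
\begin{equation}
\label{eq:total}
  \Pr_\iota(\cL(\cA))\ =\ \sum_{s\in S}\iota(s)\sum_{q\in Q_0}z_{\<qs\>}\,.
\end{equation}

For a finite path $\pi$ from~$v$ with label $s_0\cdots s_n$, let
$E_\pi=s_0\cdots s_{n-1}K_{\last(\pi)}$. This is the set of labels of the
accepting paths that begin with~$\pi$ and afterwards stay in the SCC
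of~$\last(\pi)$. By the Markov property,
\begin{equation}
\label{eq:basic}
  \Pr_v(E_\pi)\ =\ \wt(\pi)\,h_{\last(\pi)}\,.
\end{equation}
By~(U), the sets $E_\pi$ are pairwise disjoint as $\pi$ ranges over the paths of
a given length from~$v$.

\begin{lemma}
\label{lem:reduce}
We have $\vec{z}=\lim_{n\to\infty}B^n\vec{h}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:basic} and disjointness, $(B^n\vec{h})_v=\Pr_v(\bigcup_\pi E_\pi)$,
where $\pi$ ranges over the paths of length~$n$ from~$v$. These unions increase
with~$n$. They exhaust~$L_v$, because every infinite path eventually stays in one
SCC. \qed
\end{proof}

\subsection{Recurrent SCCs}

It remains to find $\vec{h}_D$ for each SCC~$D$. For $d\in D$, let $\Pi_n(d)$ be
the set of paths of length~$n$ from~$d$ that stay in~$D$. For every~$n$ we have
the disjoint union
\begin{equation}
\label{eq:partition}
  K_d\ =\ \biguplus_{\pi\in\Pi_n(d)}E_\pi\,.
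\end{equation}
Taking $n=1$ and using~\eqref{eq:basic}, we see that $\vec{h}_D$ is a fixed
vector of~$B_D$.

Call $D$ \emph{accepting} if the set of automaton states occurring in~$D$ belongs
to~$\Acc$, and \emph{recurrent} if $B_D$ has a positive fixed vector.

\begin{lemma}
\label{lem:positive}
Let $D$ be an SCC.
\begin{enumerate}
\item If $\vec{y}$ is a positive fixed vector of~$B_D$, then every fixed vector
  of~$B_D$ is a multiple of~$\vec{y}$.
\item If $D$ is accepting and recurrent, then $\vec{h}_D$ is positive. Otherwise
  $\vec{h}_D=\vec{0}$.
\end{enumerate}
\end{lemma}
\noindent The proof is in Section~\ref{sec:positive-proof}.

\begin{example}
\label{ex:running}
Following~\cite{BKKMW23}, let $S=\{a,b\}$, let all entries of~$M$ be~$\frac12$,
and let the nonempty transitions of~$\cA$ be
\[
  \delta(q_0,a)=\{q_1\},\qquad \delta(q_1,a)=\{q_0,q_2\},\qquad
  \delta(q_2,b)=\{q_0,q_1,q_2\}\,.
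\]
A run starts in~$q_0$ and is accepting if it visits $q_2$ infinitely often. The
only recurrent SCC is $D=\{\<q_0a\>,\<q_1a\>,\<q_2b\>\}$. It is accepting, and
$\vec{y}=(1,2,3)^\top$ is a fixed vector of~$B_D$. So $\vec{h}_D$ is a positive
multiple of~$\vec{y}$.
\end{example}

\subsection{Second Moments}

Let $D$ be an SCC. We define a matrix~$C$ that follows two paths in~$D$ with a
common label. It is indexed by the pairs $(e,f)\in D\times D$ in which $e$
and~$f$ have the same $S$-component, and
\[
  C_{(e,f),(e',f')}\ =\
  \begin{cases}
    B_{e,e'} & \text{if } B_{f,f'}>0,\\
    0 & \text{otherwise.}
  \end{cases}
\]
For $\vec{y}\in\mathbb{R}^D$, let $\vec{y}^{(2)}$ be the vector with entry
$y_ey_f$ at each such pair $(e,f)$.

\begin{lemma}
\label{lem:moment}
Let $D$ be accepting and recurrent, let $d\in D$, and let $\vec{y}$ be the fixed
vector of~$B_D$ with $y_d=1$. Then the limit
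\[
  \sigma\ =\ \lim_{n\to\infty}\big(C^n\vec{y}^{(2)}\big)_{(d,d)}
\]
exists and is positive, and $\vec{h}_D=\vec{y}/\sigma$.
\end{lemma}
\noindent The proof is in Section~\ref{sec:moment-proof}.

\begin{example}
In Example~\ref{ex:running}, take $d=\<q_0a\>$. The numbers
$\sigma_n=(C^n\vec{y}^{(2)})_{(d,d)}$ satisfy $\sigma_0=1$, $\sigma_1=2$ and
$\sigma_{n+2}=\frac14\sigma_n+\frac94$. Thus $\sigma=3$ and
$\vec{h}_D=(\frac13,\frac23,1)^\top$.
\end{example}

\subsection{The Algorithm}

The limits in Lemmas~\ref{lem:reduce} and~\ref{lem:moment} have the same form,
and a standard generating-function argument evaluates both.

\begin{lemma}
\label{lem:limit}
Given $A\in\mathbb{Q}^{N\times N}$, $\vec{b}\in\mathbb{Q}^N$ and an index~$i$ such
that the sequence $a_n=(A^n\vec{b})_i$ converges, its limit is computable in NC,
and hence in polynomial time.
\end{lemma}
\begin{proof}
Let $g(x)=\det(I-xA)$, and let $f(x)$ be the same determinant with the $i$th
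column replaced by~$\vec{b}$. These are polynomials, and $g(0)=1$. For small~$x$,
Cramer's rule gives $f(x)=g(x)\sum_na_nx^n$. Since $(a_n)$ is bounded, this
identity of power series holds whenever $|x|<1$. By Abel's theorem, $a_n\to a$
implies $(1-x)\sum_na_nx^n\to a$ as $x\uparrow1$. Thus
\[
  \lim_{n\to\infty}a_n\ =\ \lim_{t\downarrow0}\frac{t\,f(1-t)}{g(1-t)}\,.
\]
Write the numerator as $\sum_j\alpha_jt^j$ and the denominator as
$\sum_j\beta_jt^j$, and let $k$ be least with $\beta_k\neq0$. The limit is
finite, so it equals $\alpha_k/\beta_k$. Both polynomials have degree at
most~$N$. Their coefficients are found in NC by evaluating the determinants at
$t=0,\ldots,N$ and solving the interpolation equations by Cramer's rule. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The algorithm has four steps.
\begin{enumerate}
\item Construct $B$ and its SCCs, and determine which SCCs are accepting.
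\item For each accepting SCC~$D$, pick $d\in D$ and solve the linear system
  $B_D\vec{y}=\vec{y}$, $y_d=1$. By Lemma~\ref{lem:positive}(1), $D$ is recurrent
  if and only if there is exactly one solution and this solution is positive.
\item For each accepting recurrent SCC~$D$, compute $\sigma$ by
  Lemma~\ref{lem:limit} and set $\vec{h}_D=\vec{y}/\sigma$. Set all other entries
  of~$\vec{h}$ to~$0$.
\item Compute $\vec{z}=\lim_nB^n\vec{h}$ by Lemma~\ref{lem:limit}, and return the
  sum in~\eqref{eq:total}.
\end{enumerate}
Step~3 is correct by Lemmas~\ref{lem:positive}(2) and~\ref{lem:moment}, and
step~4 by Lemma~\ref{lem:reduce}. The matrices $B$ and~$C$ have at most
$|Q|^2|S|$ rows, and the SCCs are treated independently. So each step takes time
polynomial in the size of the input and of the results of the earlier steps.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:positive}}
\label{sec:positive-proof}

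Every nonnegative fixed vector $\vec{x}$ of~$B_D$ is either positive or zero.
Indeed, if $x_e=0$, then $\sum_{f\in D}B_{e,f}x_f=0$. So $\vec{x}$ vanishes at all
successors of~$e$ in~$D$, and hence on all of~$D$.

\paragraph*{Proof of Lemma~\ref{lem:positive}(1)}
Let $\vec{x}$ be a fixed vector and let $c=\min_{e\in D}x_e/y_e$. Then
$\vec{x}-c\vec{y}$ is a nonnegative fixed vector with a zero entry, so it is
zero. \qed

\paragraph*{Proof of Lemma~\ref{lem:positive}(2)}
The vector $\vec{h}_D$ is a nonnegative fixed vector, so it is positive or zero.
We must show that it is positive if and only if $D$ is accepting and recurrent.

Both directions use the following chain. Given a positive fixed vector~$\vec{y}$
of~$B_D$, put $P_{e,f}=B_{e,f}\,y_f/y_e$ for $e,f\in D$. Then $P$ is stochastic
and has the same graph as~$B_D$. Let $\rho$ be the random trajectory of $(D,P)$
from an arbitrary vertex $d\in D$. The product of the transition probabilities
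along a path telescopes, so for $\pi\in\Pi_n(d)$,
\begin{equation}
\label{eq:doob}
  \Pr(\rho\text{ begins with }\pi)\ =\ \wt(\pi)\,y_{\last(\pi)}/y_d\,.
\end{equation}
By~(F1), $\rho$ almost surely visits all vertices of~$D$ infinitely often. It is
therefore an accepting path with probability~$1$ if $D$ is accepting, and with
probability~$0$ otherwise.

Suppose that $\vec{h}_D$ is positive. Then $D$ is recurrent, and we may take
$\vec{y}=\vec{h}_D$. Condition $\Pr_d$ on~$K_d$, and consider the unique accepting
path from~$d$ that is labelled by the trajectory. It stays in~$D$, and it begins
with $\pi\in\Pi_n(d)$ exactly when the trajectory lies in~$E_\pi$.
By~\eqref{eq:basic}, this has conditional probability
$\wt(\pi)\,h_{\last(\pi)}/h_d$. By~\eqref{eq:doob}, the path thus has the same law
as~$\rho$. Since it is always accepting, $D$ is accepting.

Conversely, suppose that $D$ is accepting and that $\vec{y}$ is a positive fixed
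vector. Then $\rho$ is almost surely accepting, so the law~$\nu$ of its label
satisfies $\nu(K_d)=1$. As $d$ was arbitrary, every vertex of~$D$ starts an
accepting path. It follows that distinct paths in~$\Pi_n(d)$ with the same label
have distinct last vertices: otherwise we could extend both by one accepting
path, contradicting~(U). So for every $u\in S^{n+1}$, summing~\eqref{eq:doob} over
the paths $\pi\in\Pi_n(d)$ with label~$u$ gives
\[
  \nu(uS^\omega)\ =\ \Pr_d(uS^\omega)\sum_\pi\frac{y_{\last(\pi)}}{y_d}
  \ \leqslant\ \gamma\,\Pr_d(uS^\omega),
  \qquad\text{where }\gamma=\sum_{e\in D}\frac{y_e}{y_d}\,.
\]
This inequality extends to all measurable sets, because the measure of a set is
the infimum of the total measure of its countable covers by cylinders. Hence
$1=\nu(K_d)\leqslant\gamma h_d$, and $h_d>0$. \qed

\section{Proof of Lemma~\ref{lem:moment}}
\label{sec:moment-proof}

By Lemma~\ref{lem:positive} we have $\vec{h}_D=h_d\vec{y}$ and $h_d>0$. So it
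suffices to show that the limit equals $1/h_d$. For a trajectory $s_0s_1\cdots$,
define
\[
  Y_n\ =\ \sum_{\substack{\pi\in\Pi_n(d)\\ \text{with label } s_0\cdots s_n}}
  y_{\last(\pi)}\,.
\]
A path of length~$n$ from $(d,d)$ in~$C$ is an ordered pair of paths
in~$\Pi_n(d)$ with a common label. The product of the entries of~$C$ along it is
the probability of that label. Expanding the square therefore gives
\[
  \Ex_d(Y_n^2)\ =\ \big(C^n\vec{y}^{(2)}\big)_{(d,d)}\,.
\]
On the other hand, \eqref{eq:basic} and~\eqref{eq:partition} show that, almost
surely,
\[
  \Pr_d(K_d\mid s_0\cdots s_nS^\omega)
  \ =\ \sum_{\substack{\pi\in\Pi_n(d)\\ \text{with label } s_0\cdots s_n}}
  h_{\last(\pi)}\ =\ h_dY_n\,.
\]
So $h_dY_n$ lies in $[0,1]$, and by~(F2) it converges almost surely to the
indicator of~$K_d$. The same is then true of its square. By bounded convergence,
\[
  h_d^2\,\Ex_d(Y_n^2)\ \longrightarrow\ \Pr_d(K_d)\ =\ h_d\,.
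\]
Dividing by $h_d^2$ completes the proof. \qed

\section{An NC Model Checking Procedure}
\label{sec:NC}

The parallel bound of~\cite{BKKMW23} needs no further construction.

\begin{theorem}
\label{thm:NC}
If $R\in\Acc$ can be tested in NC, given $\cA$ and $R\subseteq Q$, then
$\Pr_\iota(\cL(\cA))$ is computable in NC.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:main}, treating all SCCs in parallel and
all entries of~$\vec{z}$ in parallel. The deletion of unreachable states and
step~1 need only graph reachability and the test for~$\Acc$. Write the system in
step~2 as $G\vec{y}=\vec{b}$. It has exactly one solution if and only if
$G^\top G$ is invertible and $(G^\top G)^{-1}G^\top\vec{b}$ solves it, so Cramer's
rule handles this step. Steps~3 and~4 are in NC by Lemma~\ref{lem:limit}. \qed
\end{proof}

As shown in~\cite{BKKMW23}, this theorem implies that the probability that a
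Markov chain satisfies an LTL formula is computable in polynomial space.

\section{Conclusion}
\label{sec:conclusion}

We have reproved the polynomial-time and NC bounds for model checking Markov
chains against unambiguous automata. The step that previously required cuts is
now the identity $\lim_n\Ex_d(Y_n^2)=1/h_d$. We do not claim a better running
time: the matrix~$C$ can have $|Q|^2|S|$ rows, whereas the algorithm
of~\cite{KW19} solves linear systems of dimension at most $|Q||S|$. We have not
examined whether iterating the sparse matrix~$C$ is a useful way to approximate
$\sigma$ in practice.

\end{document}
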